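\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\operatorname{d}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\ot}{\overrightarrow{t}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ku}{\mathcal{K}_{\vartriangle}}
\newcommand{\Kd}{\mathcal{K}_{\triangledown}}

\tikzset{tri/.style={x={(1.1cm,0cm)},y={(0.55cm,0.953cm)},baseline=0pt}}
\newcommand{\ed}[3]{\draw (#1) -- node[fill=white,inner sep=1pt]{\footnotesize $#3$} (#2);}
\newcommand{\gash}{\draw[line width=1.6pt] (0,0) -- (2,0);
 \node[above,inner sep=2pt] at (0.5,0) {\footnotesize $0$};
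 \node[above,inner sep=2pt] at (1.5,0) {\footnotesize $1$};
 \node[below,inner sep=2pt] at (0.5,0) {\footnotesize $1$};
 \node[below,inner sep=2pt] at (1.5,0) {\footnotesize $0$};}

\begin{document}

\title[TFPLs of small excess]{Fully Packed Loops in a triangle: small excess by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Nadeau expressed the numbers of Fully Packed Loop configurations in a triangle (TFPLs) of excess $0$ and $1$ in terms of Littlewood--Richardson coefficients. We give a short, self-contained proof of their formulas for oriented, weighted and ordinary TFPLs. A configuration of excess $1$ is a puzzle with one defect. Looking at the defect from its two sides yields a single identity, and the formulas come out when this identity is applied to a few linear functions. The same identity implies the puzzle rule of Knutson and Tao, so that no form of the Littlewood--Richardson rule has to be assumed.
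\end{abstract}

\maketitle

\section*{Introduction}

A Fully Packed Loop configuration (FPL) is a subgraph of a square grid that has degree $2$ at each vertex and uses every second external edge. Its open paths pair up these external edges, and one would like to count the FPLs with a prescribed pairing. When the pairing has many nested arches, the problem splits into an enumeration of tableaux and an enumeration of configurations in a triangular region~\cite{CKLN}. The latter are the \emph{Fully Packed Loops in a triangle} (TFPLs).

The boundary of a TFPL consists of three binary words $u,v,w$. Write $\d(\cdot)$ for the number of inversions. For the words that arise from FPLs, Thapper~\cite{Thapper} showed that the \emph{excess} $\d(w)-\d(u)-\d(v)$ is nonnegative, and Nadeau~\cite{Nadeau} showed that in excess $0$ the number of TFPLs is a Littlewood--Richardson coefficient. Fischer and Nadeau~\cite{FN} extended both results to arbitrary words and to oriented TFPLs, and interpreted the excess as a number of local patterns. Their work culminates in the enumeration of configurations of excess $1$ \cite[Theorems 6.20 and 6.21]{FN}.

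Their proof encodes such a configuration as a puzzle with one defect and follows the defect across the puzzle under six moves. Six relations between the numbers of moves of each kind lead to four bijections. The analysis is then transported to a rotated family of puzzles, and the puzzle rule of~\cite{KT,KTW} is quoted to evaluate the result. They also sketch a variant in which the rotation is replaced by the puzzle rule for $K$-theory. Later work has treated hexagonal regions~\cite{BeilHex}, puzzles with many defects of one type~\cite{BeilDHD}, and the consequences of Wieland gyration, which include another proof of Thapper's inequality~\cite{BFN} and results on excess~$2$~\cite{Beil2}.

We give a simpler proof of the enumeration in excess $0$ and $1$ (Theorems~\ref{theo:zero}, \ref{theo:one} and~\ref{theo:ordinary}). There are three simplifications:
\begin{enumerate}
\item No defect is followed along a trajectory. All counts are instances of one identity, Equation~\eqref{eq:balance}, which rests on a local lemma with three cases.
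\item The puzzle rule is a consequence of the same identity and need not be quoted.
\item Ordinary TFPLs of excess $1$ are simply three of the four types of oriented ones. Roots of unity and the inversion formula \cite[Corollary 2.9]{FN} are not needed, and we do not discuss them.
\end{enumerate}
No result on TFPLs or puzzles is used without proof. The formula printed in \cite[Theorem 6.21]{FN} contains a superfluous summand $1$; we prove the corrected version, see Remark~\ref{rem:correction}.

\subsection*{Excess and weight}
After the definitions in Section~\ref{sec:def}, we show in Section~\ref{sec:excess} that configurations of excess $1$ fall into four types, and we find the weight of each type. The arguments of this section, which use blue and red paths and turning numbers, are those of~\cite{FN}. We shorten them by working directly on the square grid.

\subsection*{Puzzles with one defect}
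Section~\ref{sec:puzzles} contains the double count. Its local ingredients have a history. Gashes come from~\cite{KT}. Our patches are the moves of~\cite{FN}, and correspond to the two hexagons that Purbhoo~\cite{Purbhoo} rotates in a mosaic. Our height function is the deflation of~\cite{KTW}, or equivalently the four-dimensional lift of a puzzle that~\cite{Purbhoo} attributes to Knutson and Tao. The closest relative of our argument is the work of Buch~\cite{Buch}, where flaws with three resolutions are treated symmetrically and a conserved quantity is summed over all flawed puzzles in order to prove an equivariant puzzle rule. Here the summation involves the position of the defect, and serves to count the defective puzzles themselves.

\subsection*{Enumeration in excess $0$ and $1$}
The double count gives two expressions for one of the four numbers. Their equality is a Leibniz rule, from which we deduce the puzzle rule in Section~\ref{sec:zero}. This step is close in spirit to a theorem of Nenashev~\cite{Nenashev}, who characterizes the product of Schur functions by two operators that remove a box; ours add a box. A reader who accepts the puzzle rule can skip this proof. Section~\ref{sec:one} collects the formulas for excess~$1$.

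%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}
\label{sec:def}

\subsection{Words}
Fix $N\geq1$. A \emph{word} is an element $u=u_1\cdots u_N$ of $\{0,1\}^N$. It has $|u|_0$ zeros and $|u|_1$ ones, and $\d(u)$ is the number of pairs $i<j$ with $u_i=1$, $u_j=0$. The partition $\lambda(u)$ has a part for each zero of $u$, equal to the number of ones before it. The Littlewood--Richardson coefficient $c_{u,v}^w$ is the coefficient of the Schur function $s_{\lambda(w)}$ in $s_{\lambda(u)}s_{\lambda(v)}$. We set $\exc(u,v;w)=\d(w)-\d(u)-\d(v)$.

We write $u\to u^+$ if $u=x\,01\,y$ and $u^+=x\,10\,y$. To such a pair we attach the numbers
\[
\ell_i=|x|_i,\qquad r_i=|y|_i\qquad(i=0,1),
\]
called $L_i(u,u^+)$ and $R_i(u,u^+)$ in~\cite{FN}. Note that $\ell_i+r_i=|u|_i-1$.

\subsection{TFPLs and oriented TFPLs}
Let $G^N$ be the subgraph of $\mathbb{Z}^2$ induced by the points $(x,y)$ with $0\le y\le N-1$ and $y+1\le x\le 2N+1-y$. A vertex is \emph{odd} or \emph{even} according to the parity of $x+y$. For $1\le i\le N$ let
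\[
L_i=(i,i-1),\qquad R_i=(N+1+i,N-i),\qquad B_i=(2i,0).
\]
The $L_i$ and $R_i$ are the ends of the rows and are odd. We attach a vertical \emph{external edge} below each $B_i$.

\begin{defi}
A \emph{TFPL} is a subgraph of $G^N$ containing the external edges, in which the $L_i$ and $R_i$ have degree at most $1$, the other vertices of $G^N$ have degree $2$, and no path joins two of the $L_i$ or two of the $R_i$. Its \emph{boundary} $(u,v;w)$ is given by $u_i=\deg L_i$, $v_i=1-\deg R_i$, and $w_i=1$ if and only if the path from $B_i$ leads to some $L_j$, or to some $B_j$ with $j<i$.

An \emph{oriented TFPL} is a TFPL with a direction on each of its paths, closed or not, such that no path ends at an $L_i$ or starts at an $R_i$. In its boundary, $u$ and $v$ are as before, while $w_i=1$ if and only if the external edge at $B_i$ points down.
\end{defi}

Call a path of an oriented TFPL $f$ \emph{positive} if it is closed and counterclockwise, or if it runs from $B_j$ to $B_i$ with $i<j$. Call it \emph{negative} if it is closed and clockwise. The \emph{weight} of $f$ is $q$ raised to the number of positive paths minus the number of negative paths. For the boundary $(u,v;w)$, let $t_{u,v}^w$ be the number of TFPLs, $\ot_{u,v}^w$ the number of oriented TFPLs, and $\ot_{u,v}^w(q)$ the sum of their weights.

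Each TFPL has exactly one orientation without positive paths, and for this orientation the two definitions of $w$ agree. Hence
\begin{equation}
\label{eq:canonical}
t_{u,v}^w=\#\{\text{oriented TFPLs with boundary $(u,v;w)$ and no positive path}\}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Excess and weight}
\label{sec:excess}

The edges of an oriented TFPL are left, right, up and down \emph{steps}. As in~\cite{BFN}, a vertical step whose upper vertex is odd is a \emph{drifter}. Left steps and drifters are called \emph{backward}, and a vertex is \emph{backward} if it lies on two backward steps. A \emph{run} is a maximal sequence of consecutive left steps. It is preceded and followed by vertical steps.

\subsection{Interpretation of the excess}
The following is \cite[Theorem 4.3]{FN}.

\begin{theo}
\label{theo:excess}
Let $f$ be an oriented TFPL with boundary $(u,v;w)$. Then $|u|_0=|v|_0=|w|_0$, and
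\begin{align}
2\d(w)-\d(u)-\d(v)&=\#\{\text{backward steps}\},\label{eq:backward}\\
\exc(u,v;w)&=\#\{\text{drifters}\}+\#\{\text{backward vertices}\}.\label{eq:excess}
\end{align}
\end{theo}

\begin{proof}
Let $M$ be the set of steps from an odd to an even vertex, and $H$ the set of horizontal edges of $G^N$ whose left vertex is odd. Both are matchings. The vertices of $G^N$ missed by $H$ are the $R_i$; those missed by $M$ are the $R_i$ and the $L_j$ with $u_j=0$. Colour the symmetric difference of $M$ and $H$ blue, and direct its $H$-edges to the left. No blue edge points to the right, so there are no blue cycles. We obtain disjoint \emph{blue paths} from the external edges with $w_i=0$ to the $L_j$ with $u_j=0$. In particular $|u|_0=|w|_0$.

A blue path from $B_i$ to $L_j$ first goes to $(2i-1,0)$, and then consists of pairs formed by an $M$-edge and an $H$-edge. Such a pair lowers $x+y$ by $2$ if the $M$-edge is backward, and preserves $x+y$ otherwise. So the path contains $i-j$ backward steps of $M$. All backward steps of $M$ are blue, and summing over the paths shows that there are $\d(w)-\d(u)$ of them.

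In mirror image, the steps not in $M$ and the horizontal edges not in $H$ define disjoint \emph{red paths}. They run from the external edges with $w_i=1$ to the $R_j$ with $v_j=1$ and never move left. Thus $|v|_1=|w|_1$, and $\d(w)-\d(v)$ backward steps lie outside $M$. This proves~\eqref{eq:backward}.

Now count with sign $+1$ each passage of a blue path from below a red path to above it, and with sign $-1$ each passage in the other direction. If the red path starts to the right of the blue one, they do not meet. Otherwise the blue path starts below the red one and ends above it. The total is therefore $\d(w)$.

The edges that carry both colours are exactly the left steps. At a common vertex that is not on a left step, both paths turn and do not cross. So crossings occur only along runs. At each end of a run, one path takes the vertical step of $f$ and the other continues horizontally. The vertical step is blue at an odd left end or an even right end, and red otherwise. Unless it is a drifter, it lies above an odd end and below an even end. Hence blue is above red at the left end and below red at the right end, except that a drifter reverses the order at its end. A run thus contributes $1$ minus the number of drifters at its ends, and this is its number of steps minus its number of backward vertices. Every backward vertex lies on a run, so
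\[
\d(w)=\#\{\text{left steps}\}-\#\{\text{backward vertices}\}.
\]
Subtracting this from~\eqref{eq:backward} gives~\eqref{eq:excess}.
\end{proof}

From now on all words have $N_0$ zeros and $N_1$ ones. By~\eqref{eq:excess}, an oriented TFPL of excess $1$ has one of four \emph{types}, named as in~\cite{FN}:
\begin{itemize}
\item $BD$ (\emph{resp.} $RD$): one drifter, which points down (\emph{resp.} up), and no backward vertex;
\item $DHD$ (\emph{resp.} $DHU$): no drifter, and one vertex between two left steps, which is odd (\emph{resp.} even).
\end{itemize}

\subsection{Weights}

\begin{prop}
\label{prop:weight}
An oriented TFPL of excess $0$, or of type $BD$ or $RD$, has no positive or negative path. One of type $DHD$ has one positive path and no negative path. One of type $DHU$ has one negative path and no positive path.
\end{prop}

\begin{proof}
Give a run the sign $+1$ if it is preceded by an up step and followed by a down step, $-1$ in the opposite case, and $0$ otherwise. We claim that the signs along a path add up to $+1$ if it is positive, to $-1$ if it is negative, and to $0$ otherwise.

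For a closed path, the sum is the signed number of times its direction passes through west, so the claim is the fact that a simple closed polygon makes one full turn. An open path can be closed up along the line $y=-1$; an end at $L_i$ or $R_i$ is first prolonged horizontally beyond the triangle and then joined vertically to this line. If the path is positive, the new bottom segment points right, the polygon is counterclockwise, and no run is added. Otherwise the segment points left, the polygon is clockwise, and one run of sign $-1$ is added. The claim follows.

In the configurations of the statement, no run ends at a drifter. So a run has sign $+1$ if both ends are even, $-1$ if both are odd, and $0$ otherwise. All runs have length $1$, except for one run of length $2$, with even ends in type $DHD$ and with odd ends in type $DHU$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
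\section{Puzzles with one defect}
\label{sec:puzzles}

\subsection{From oriented TFPLs to puzzles}
Let $\T$ be an upward equilateral triangle of side $N$, cut into unit triangles. Its left, right and bottom sides are numbered $1,2,3$. We write $u,v,w$ on the outside of these sides, each from left to right, one letter per unit edge. A \emph{piece} is a unit triangle whose edge labels, read clockwise from a suitable edge, are $000$, $111$ or $102$.

\begin{defi}
\label{def:puzzle}
A \emph{puzzle} with boundary $(u,v;w)$ is a filling of $\T$ with pieces such that the two labels on each unit edge agree. Let $n_{u,v}^w$ be the number of puzzles. With the same boundary we consider two kinds of defect.
\begin{enumerate}
\item $\Ku$ (\emph{resp.} $\Kd$) is the set of fillings with agreeing labels in which one upward (\emph{resp.} downward) unit triangle is labelled $222$ instead of being a piece.
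\item $\G_k$ is the set of fillings with pieces in which the labels agree except along one \emph{gash} parallel to side $k$. A gash consists of two consecutive collinear unit edges, possibly on the boundary, such that an observer facing it from either side reads $10$ on the near side and $01$ on the far side.
\end{enumerate}
\end{defi}

\begin{prop}
\label{prop:dictionary}
We have $n_{u,v}^w=\ot_{u,v}^w$ if $\exc(u,v;w)=0$, and $n_{u,v}^w=0$ otherwise. If $\exc(u,v;w)=1$, the oriented TFPLs of types $BD$, $RD$, $DHD$, $DHU$ are in bijection with $\G_1$, $\G_2$, $\Kd$, $\Ku$ respectively.
\end{prop}

\begin{proof}
Row by row, put the even vertices of $G^N$ into the upward unit triangles and the odd vertices into the downward ones, leaving the $L_i$ and $R_i$ just outside $\T$. Each unit edge of $\T$ is crossed by one edge of $G^N$, and the remaining edges of $G^N$ are the possible places for drifters. Label a unit edge according to the state of the edge that crosses it:
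\[
\begin{array}{c|ccc}
 & 0 & 1 & 2\\ \hline
/ & \text{unused} & \text{right step} & \text{left step}\\
\backslash & \text{right step} & \text{unused} & \text{left step}\\
- & \text{up step} & \text{down step} & \text{unused}
\end{array}
\]
The six ways for a path to pass through an upward triangle give the clockwise labels $000$, $111$, $102$, $021$, $210$ and $222$, the last one for two left steps. The same holds for downward triangles, since a half-turn followed by a reversal of all steps preserves the labels. Thus oriented TFPLs without drifters correspond to fillings with agreeing labels by pieces and triangles $222$, the boundary words being the same. By~\eqref{eq:excess}, the excess is the number of triangles $222$. This proves all claims except those on $\G_1$ and $\G_2$.

In type $BD$, let the drifter go from $O$ down to $E$. The edge to the right of $O$ is unused: it cannot leave $O$, and if it entered $O$, then $O$ would be backward. Likewise the edge to the left of $E$ is unused. These two edges cross consecutive collinear unit edges of direction $/$. Erase the drifter, and pretend instead that a right step leaves $O$ and a right step enters $E$. The two unit edges now have the label $1$ on the side of $O$ and of $E$ respectively, and the label $0$ on the other side. This is a gash, lying on side $1$ if $O$ is one of the $L_i$, and all unit triangles are pieces. Conversely, in an element of $\G_1$ the two labels $1$ of the gash describe such a pair of unmatched half-steps, and replacing them by a drifter inverts the construction. Type $RD$ is the mirror image, with the labels $0$ and $1$ exchanged.
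\end{proof}

In the rest of this section $u,v,w$ are fixed, and their excess is arbitrary.

\subsection{The two sides of a gash}

\begin{figure}[!ht]
\centering
\begin{tabular}{cccc}
\begin{tikzpicture}[tri]
\ed{0,0}{0,1}{0}\ed{1,0}{0,1}{0}\ed{1,0}{1,1}{0}\ed{2,0}{1,1}{2}\ed{2,0}{2,1}{0}
\ed{0,1}{1,1}{0}\ed{1,1}{2,1}{1}\gash
\end{tikzpicture}&
\begin{tikzpicture}[tri]
\ed{0,0}{-1,1}{1}\ed{0,0}{0,1}{2}\ed{1,0}{0,1}{1}\ed{1,0}{1,1}{1}\ed{2,0}{1,1}{1}
\ed{-1,1}{0,1}{0}\ed{0,1}{1,1}{1}\gash
\end{tikzpicture}&
\begin{tikzpicture}[tri]
\ed{0,0}{0,1}{0}\ed{1,0}{0,1}{0}\ed{1,0}{1,1}{1}\ed{2,0}{1,1}{1}
\ed{0,1}{1,1}{2}\ed{0,1}{0,2}{1}\ed{1,1}{0,2}{0}\gash
\end{tikzpicture}&
\begin{tikzpicture}[tri]
\ed{0,0}{0,1}{0}\ed{1,0}{0,1}{2}\ed{1,0}{1,1}{2}\ed{2,0}{1,1}{1}
\ed{0,1}{1,1}{2}\ed{0,1}{0,2}{1}\ed{1,1}{0,2}{0}\ed{0,0}{1,0}{1}\ed{1,0}{2,0}{0}
\end{tikzpicture}\\[4mm]
$\Pi_0$&$\Pi_1$&$\Pi_2$&block
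\end{tabular}
\caption{The three patches, with the gash in bold, and the block around a triangle $222$.\label{fig:patches}}
\end{figure}

\begin{lem}
\label{lem:patch}
On each side of a gash that lies inside $\T$ there is, up to rotation, exactly one of the patches $\Pi_0,\Pi_1,\Pi_2$ of Figure~\ref{fig:patches}.
\end{lem}

\begin{proof}
Rotate the picture so that the gash is horizontal and the side in question is above it. Read as (left, right, bottom), the left piece standing on the gash is $000$ or $210$, and the right one is $111$ or $021$. The pair $(210,021)$ is impossible, because the triangle between them would have the clockwise labels $0,1$ in succession. Each of the pairs $(000,021)$, $(210,111)$, $(000,111)$ determines the piece between them, and the resulting trapezoid has one label $2$ on its outline. This edge is not on the boundary of $\T$, and the piece beyond it is forced. We obtain $\Pi_0$, $\Pi_1$, $\Pi_2$ respectively.
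\end{proof}

Read clockwise from the lower left corner, the labels on the outside of the three patches are
\[
0\;01\;0\;01,\qquad 1\;01\;1\;01,\qquad 01\;01\;01 .
\]
So the parallelograms $\Pi_0$ and $\Pi_1$ can be given a half-turn in place, which takes the gash to the opposite side. Moreover, a triangle $222$ forces its three neighbours, and with them it forms a \emph{block} whose outline is that of $\Pi_2$. For $Q\in\Ku\cup\Kd$, let $Q^k\in\G_k$ be obtained by replacing the block with the copy of $\Pi_2$ whose gash is parallel to side~$k$.

In $\G_k$, call the side of the gash that faces away from side $k$ its \emph{front}. Let $\M_k\subseteq\G_k$ be the set of fillings with a parallelogram in front, and let $P\mapsto P'$ be the half-turn of this parallelogram. Let $\partial_k\subseteq\G_k$ be the set of fillings whose gash lies on side~$k$. Sorting $\G_k$ first by the patch in front of the gash and then by the patch behind it, we get
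\[
\G_k=\M_k\sqcup\{Q^k:Q\in\Kd\}=\{P':P\in\M_k\}\sqcup\{Q^k:Q\in\Ku\}\sqcup\partial_k .
\]
The maps $P\mapsto P'$ and $Q\mapsto Q^k$ are injective. Therefore every function $\phi$ on $\G_k$ satisfies
\begin{equation}
\label{eq:balance}
\sum_{P\in\M_k}\bigl(\phi(P')-\phi(P)\bigr)=\sum_{Q\in\Kd}\phi(Q^k)-\sum_{Q\in\Ku}\phi(Q^k)-\sum_{P\in\partial_k}\phi(P).
\end{equation}

The elements of $\partial_1,\partial_2,\partial_3$ are ordinary puzzles, with boundaries $(u^+,v;w)$, $(u,v^+;w)$, $(u,v;w^-)$ respectively, where $u\to u^+$, $v\to v^+$, $w^-\to w$. Accordingly, for a function $\psi$ of the numbers $\ell_0,\ell_1,r_0,r_1$ attached to such a pair, we put
\begin{equation}
\label{eq:UVW}
U(\psi)=\sum_{u^+:\,u\to u^+}\psi\,n_{u^+,v}^w,\quad
V(\psi)=\sum_{v^+:\,v\to v^+}\psi\,n_{u,v^+}^w,\quad
W(\psi)=\sum_{w^-:\,w^-\to w}\psi\,n_{u,v}^{w^-}.
\end{equation}

\subsection{The position of a defect}
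We use coordinates $z=(z_1,z_2,z_3)$ on $\T$, with $z_1+z_2+z_3=N$ and with side $k$ given by $z_k=0$. The corners are $Ne_1,Ne_2,Ne_3$, and indices are taken modulo~$3$.

Let $\theta$ be the counterclockwise rotation by $60^\circ$. To a unit edge with vector $\varepsilon$ and label $0$, $1$ or $2$, assign the increment $0$, $\varepsilon$ or $\theta\varepsilon$ respectively. The increments around a triangle with equal labels add up to $0$. So do those around a piece $102$, namely $\varepsilon+0+\theta\theta^{-4}\varepsilon$. The two sides of a gash have the same total increment. Hence each filling in Definition~\ref{def:puzzle} has a \emph{height function} $h$ with these increments, defined at all lattice points except the midpoint of the gash. As each boundary word has $N_1$ ones, we may normalize it by $h(Ne_k)=N_1e_k$ for all $k$. Put $g(z)=z-h(z)$. Then $g$ moves along edges labelled $0$ and $h$ along edges labelled $1$, and their coordinates add up to $N_0$ and $N_1$ respectively.

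\begin{defi}
The \emph{position} of a filling with a defect is the pair $(a,b)$, where $a$ and $b$ are the coordinatewise minima of $g$ and of $h$ over the two ends of the gash, or over the three corners of the block. We write $|a|=a_1+a_2+a_3$.
\end{defi}

\begin{lem}
\label{lem:position}
Let $(a,b)$ denote the position of $P$ or of $Q$.
\begin{enumerate}
\item If $P\in\M_k$, then $P'$ has position $(a+e_k-e_{k-1},\,b)$ or $(a,\,b+e_k-e_{k+1})$.
\item If $Q\in\Kd$, then $|a|=N_0-1$, $|b|=N_1-1$, and $Q^k$ has position $(a,b)$.
\item If $Q\in\Ku$, then $|a|=N_0-2$, $|b|=N_1-2$, and $Q^k$ has position $(a+e_k,b+e_k)$.
\item If $P\in\partial_k$, the position is given by
\[
\begin{array}{c|ccc}
 & k=1 & k=2 & k=3\\ \hline
a & (0,r_0,\ell_0) & (\ell_0,0,r_0) & (\ell_0,r_0,0)\\
b & (0,r_1,\ell_1) & (\ell_1,0,r_1) & (\ell_1,r_1,0)
\end{array}
\]
\end{enumerate}
\end{lem}

\begin{proof}
Refilling a patch or block does not change $g$ and $h$ at its corners, since these values can be computed from the labels outside it.

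(1) By rotation we may take $k=3$. In $\Pi_0$ both ends of the gash move by $e_3-e_2$ along edges labelled $0$. In $\Pi_1$ they move by $e_3-e_1$ along edges labelled $1$.

(2), (3) Each side of a block carries one $0$ and one $1$. So $h$ sends its corners to those of a unit triangle pointing the same way as the block. For $Q\in\Kd$ the block points up, and these are the three points $b+e_i$. For $Q\in\Ku$ it points down, and they are the three points $b+e_i+e_j$ with $i\ne j$. The side parallel to side $k$ has minimum $b$ in the first case and $b+e_k$ in the second. The same applies to $g$.

(4) At a point of side $k$, the $k$th coordinate of $h$ is $0$, and for $j\neq k$ the $j$th coordinate counts the ones between this point and side $j$. In the same way $g$ counts the zeros.
\end{proof}

\subsection{Counting the defects}

\begin{prop}
\label{prop:count}
For all $u,v,w$ we have
\begin{gather}
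|\Kd|-|\Ku|=U(1)=V(1)=W(1),\label{eq:c1}\\
|\Ku|=U(\ell_1)+V(\ell_1)-W(\ell_1)=U(r_0)+V(r_0)-W(r_0),\label{eq:c2}\\
|\G_1|+|\G_2|=U(r_1+1)+V(\ell_0+1).\label{eq:c3}
\end{gather}
\end{prop}

\begin{proof}
We apply~\eqref{eq:balance} to linear functions of the position, evaluating all terms by Lemma~\ref{lem:position}. The choice $\phi=1$ gives~\eqref{eq:c1}.

Take $\phi=b_{k-1}$, for which the left-hand side of~\eqref{eq:balance} vanishes. Adding over $k=1,2,3$ gives
\[
(N_1-1)|\Kd|-(N_1-2)|\Ku|=U(\ell_1)+V(\ell_1)+W(r_1).
\]
By~\eqref{eq:c1} the left-hand side equals $|\Ku|+(N_1-1)W(1)$. Since $r_1=N_1-1-\ell_1$, we obtain the first expression in~\eqref{eq:c2}. Likewise $\phi=a_{k+1}$ gives
\[
(N_0-1)|\Kd|-(N_0-2)|\Ku|=U(r_0)+V(r_0)+W(\ell_0),
\]
and hence the second expression.

Finally take $\phi=a_1-b_2$. Then $\phi(P')-\phi(P)$ equals $1$ on $\M_1$ and $-1$ on $\M_2$, while $\phi(Q^1)-\phi(Q^2)$ equals $0$ on $\Kd$ and $2$ on $\Ku$. Subtracting~\eqref{eq:balance} for $k=2$ from~\eqref{eq:balance} for $k=1$ gives
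\[
|\M_1|+|\M_2|=-2|\Ku|+U(r_1)+V(\ell_0).
\]
Now~\eqref{eq:c3} follows from $|\G_k|=|\M_k|+|\Kd|$ and~\eqref{eq:c1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations of excess $0$}
\label{sec:zero}

Let $\Lambda$ be the ring of symmetric polynomials in $x_1,\dots,x_{N_0}$ over $\mathbb{Q}$. We use two classical facts~\cite[Chapter I, \S\S2--3]{Macdonald}. First, $\Lambda$ is generated by the power sums $p_m$. Second, put $A_\alpha=\det(x_i^{\alpha_j})$ and $\delta=(0,1,\dots,N_0-1)$; then the Schur polynomials $A_\alpha/A_\delta$, for $0\le\alpha_1<\dots<\alpha_{N_0}$, form a basis of $\Lambda$. The polynomial $s_u:=s_{\lambda(u)}$ is the one whose exponents $\alpha_j$ are the numbers $i-1$ with $u_i=0$.

\begin{theo}
\label{theo:zero}
We have $n_{u,v}^w=c_{u,v}^w$ for all $u,v,w$. In particular, if $\exc(u,v;w)=0$, then $t_{u,v}^w=\ot_{u,v}^w=\ot_{u,v}^w(q)=c_{u,v}^w$.
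\end{theo}

\begin{proof}
The second claim follows from the first by~\eqref{eq:canonical} and Propositions~\ref{prop:weight} and~\ref{prop:dictionary}.

The Schur polynomials with $\alpha_{N_0}\geq N$ span an ideal $I$: it consists of the $\sigma\in\Lambda$ such that each monomial of $\sigma A_\delta$ has an exponent at least $N$. The $s_u$ form a basis of $\Lambda/I$. Consider the derivation $D=\sum_i x_i^2\,\partial/\partial x_i$ of $\Lambda$. We have
\[
p_1A_\alpha=\sum_jA_{\alpha+e_j},\qquad DA_\alpha=\sum_j\alpha_jA_{\alpha+e_j},\qquad DA_\delta=(N_0-1)p_1A_\delta .
\]
Hence $D$ preserves $I$. When $u\to u^+$, the exponent that is raised is $\ell_0+\ell_1$, and $N_0-1=\ell_0+r_0$. So in $\Lambda/I$,
\[
p_1s_u=\sum_{u^+:\,u\to u^+}s_{u^+},\qquad Ds_u=\sum_{u^+:\,u\to u^+}(\ell_1-r_0)\,s_{u^+}.
\]

Define a bilinear product on $\Lambda/I$ by $s_u*s_v=\sum_wn_{u,v}^ws_w$. Proposition~\ref{prop:count} gives $U(1)=V(1)=W(1)$ and $U(\ell_1-r_0)+V(\ell_1-r_0)=W(\ell_1-r_0)$ for all $u,v,w$. These identities say that, for all $\xi,\eta\in\Lambda/I$,
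\[
(p_1\xi)*\eta=\xi*(p_1\eta)=p_1(\xi*\eta),\qquad D(\xi*\eta)=(D\xi)*\eta+\xi*(D\eta).
\]
The $\sigma\in\Lambda$ that satisfy $(\sigma\xi)*\eta=\xi*(\sigma\eta)=\sigma(\xi*\eta)$ for all $\xi,\eta$ form a subalgebra containing $p_1$. Applying $D$ to these equations and cancelling the terms in $D\xi$ and $D\eta$ shows that the subalgebra is stable under $D$. Since $Dp_m=mp_{m+1}$, it is all of $\Lambda$. Thus $s_u*s_v=s_us_v\,(1*1)$, and it remains to check that $1*1=1$.

We have $1=s_o$ for $o=0^{N_0}1^{N_1}$, and $n_{o,o}^w=0$ for $w\neq o$ by Proposition~\ref{prop:dictionary}. By~\eqref{eq:backward}, a puzzle with boundary $(o,o;o)$ has no label $2$ on a slanted edge. An upward piece is then determined by its bottom label, and a downward piece by its slanted labels. So $w$ determines the puzzle row by row, and there is at most one. To construct it, fill the lower left corner of side $N_0$ with pieces $000$, the lower right corner of side $N_1$ with pieces $111$, and the rest with pieces whose horizontal label is $2$.
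\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations of excess $1$}
\label{sec:one}

By Theorem~\ref{theo:zero}, the sums~\eqref{eq:UVW} are
\[
U(\psi)=\sum_{u^+:\,u\to u^+}\psi\,c_{u^+,v}^w,\quad
V(\psi)=\sum_{v^+:\,v\to v^+}\psi\,c_{u,v^+}^w,\quad
W(\psi)=\sum_{w^-:\,w^-\to w}\psi\,c_{u,v}^{w^-}.
\]

\subsection{Oriented TFPLs}
The following is \cite[Theorem 6.20]{FN}.

\begin{theo}
\label{theo:one}
Let $u,v,w$ be words with $N_0$ zeros and $N_1$ ones, and suppose that $\exc(u,v;w)=1$. Put $\tau=q+q^{-1}$.
\begin{enumerate}
\item The oriented TFPLs of type $DHD$ with boundary $(u,v;w)$, or equivalently the elements of $\Kd$, are counted by $U(\ell_1)+V(\ell_1+1)-W(\ell_1)$.
\item Those of type $DHU$, or equivalently the elements of $\Ku$, are counted by $U(\ell_1)+V(\ell_1)-W(\ell_1)$.
\item $\ot_{u,v}^w=U(N_1+\ell_1)+V(\ell_0+2\ell_1+2)-2W(\ell_1)$.
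\item $\ot_{u,v}^w(q)=U(r_1+\tau\ell_1+1)+V(\ell_0+\tau\ell_1+1+q)-\tau W(\ell_1)$.
\end{enumerate}
\end{theo}

\begin{proof}
In view of Proposition~\ref{prop:dictionary}, parts (1) and (2) are~\eqref{eq:c1} and~\eqref{eq:c2}. By Proposition~\ref{prop:weight},
\[
\ot_{u,v}^w(q)=|\G_1|+|\G_2|+q\,|\Kd|+q^{-1}|\Ku|,
\]
so (4) follows from (1), (2) and~\eqref{eq:c3}. For (3), set $q=1$ and use $\ell_1+r_1+1=N_1$.
\end{proof}

\subsection{Ordinary TFPLs}

\begin{theo}
\label{theo:ordinary}
Under the same hypotheses,
\[
t_{u,v}^w=\sum_{v^+:\,v\to v^+}(N_1+\ell_0+\ell_1+1)\,c_{u,v^+}^w-\sum_{w^-:\,w^-\to w}\ell_1\,c_{u,v}^{w^-}.
\]
\end{theo}

\begin{proof}
By~\eqref{eq:canonical} and Proposition~\ref{prop:weight}, we must count the types $BD$, $RD$ and $DHU$. Adding~\eqref{eq:c2} and~\eqref{eq:c3} gives $U(N_1)+V(\ell_0+\ell_1+1)-W(\ell_1)$, and $U(N_1)=V(N_1)$ by~\eqref{eq:c1}.
\end{proof}

\begin{rem}
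\label{rem:correction}
In the 2012 arXiv version of~\cite{FN}, Theorem 6.21 has the coefficient $|v|_1+L(v,v^+)+1$ in the first sum, where $L(v,v^+)=\ell_0+\ell_1+1$. The last summand $1$ has to be deleted. For the boundary $(01,01;10)$ the printed formula gives $3$, whereas there are two TFPLs: each consists, apart from the external edges, of one of the edges $L_2B_1$, $R_1B_2$ and a path of length three. Theorem~\ref{theo:ordinary} gives $2$, and it is also the formula to which the derivation in~\cite{FN} leads.
\end{rem}

\end{document}
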